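# Conjugacy of π-Carter subgroups in finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A π-Carter subgroup of a finite group is a nilpotent π-subgroup whose index in its normalizer is a π′-number. Sylow's theorem gives conjugacy of these subgroups when π is a single prime, and Vdovin's theorem gives it when π is the set of all primes. We prove a conjugacy theorem for arbitrary π that contains Vdovin's theorem. We deduce that π-Carter subgroups are conjugate in every finite group if and only if |π| ≤ 1, or π contains every prime divisor of r − 1 for every r ∈ π.

## 1. Results

A *Carter subgroup* of a finite group is a self-normalizing nilpotent subgroup. Carter [C] proved that these subgroups are conjugate in soluble groups. Dalla Volta, Lucchini and Tamburini [DLT] reduced the general conjugacy problem to almost simple groups. Building on [TV] and on work of several authors on classical groups, Vdovin [V] proved that **the Carter subgroups of any finite group are conjugate**. To my knowledge, this is the best previous result for arbitrary finite groups; see [AGKS] for a recent application.

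Let π be a set of primes. Call K ≤ G a **π-Carter subgroup** if K is a nilpotent π-group and $N_G(K)/K$ is a π′-group. Equivalently, K with the trivial character is a nilpotent π-weight in the sense of Navarro and Sambale [NS].

Beyond the theorems of Sylow and Vdovin, conjugacy was known under restrictions on G. It holds if G is π-soluble, by the Hall–Chunikhin theorem and Carter's theorem. It also holds if G has a nilpotent Hall π-subgroup, by Wielandt [W]. It fails in general: the Sylow 2-subgroups and the Sylow 7-subgroups of $\mathrm{PSL}_2(7)$ are all {2,7}-Carter subgroups.

In this example one of the normalizers is nonabelian of order 21. Our main theorem says that sections of this kind are the only obstruction. Call a π-Carter subgroup K **admissible** if $N_G(K)$ has no nonabelian section of order rs, where r > s are primes and r ∈ π.

**Theorem A.** *For every set π of primes, any two admissible π-Carter subgroups of a finite group are conjugate.*

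When π is the set of all primes, $N_G(K)=K$ is nilpotent, and Theorem A is Vdovin's theorem. For arbitrary π it shows, for example, that the nilpotent π-subgroups K with $N_G(K)=K\times(\text{a }\pi'\text{-group})$ are conjugate.

Call π **closed** if, for every r ∈ π, all prime divisors of r − 1 lie in π. Examples are {2,3}, {2,5}, {2,3,7}, the primes below any given bound, and the set of all primes.

**Theorem B.** *For a set π of primes, the following are equivalent.*

1. *Either |π| ≤ 1 or π is closed.*
2. *In every finite group, all π-Carter subgroups are conjugate.*
3. *In every finite group, all π-Carter subgroups have the same order.*
4. *Every epimorphism of finite groups maps π-Carter subgroups to π-Carter subgroups.*

In particular, "self-normalizing" in Vdovin's theorem can be weakened to a coprimality condition. Here φ is Euler's function.

**Corollary C.** *Let H and K be nilpotent subgroups of a finite group G. Suppose that $|N_G(H):H|$ is coprime to $|H||K|\varphi(|H|)$ and that $|N_G(K):K|$ is coprime to $|H||K|\varphi(|K|)$. Then H and K are conjugate.*

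These results also apply to groups without Carter subgroups. For instance, $\mathrm{SL}_2(8)$ and $\mathrm{PSL}_2(27)$ have {2,3}-Carter subgroups, of orders 8 and 27.

Like [V], the proof uses the classification of finite simple groups. It uses neither Vdovin's theorem nor any classification of Carter subgroups, so it also gives a short proof of that theorem. Four ideas are adapted from [DLT, TV, V]: the reduction to almost simple groups, the use of central elements of K, the action of a Sylow 2-subgroup of a Cartan subgroup on root groups, and the passage to a 2-central involution.

## 2. Reduction to almost simple groups

For a nilpotent group K, write $K=K_r\times K_{r'}$, where $K_r$ is its Sylow r-subgroup. If K is admissible in G, then:

> (∗) An element of $N_G(K)$ that normalizes a subgroup Z ≤ K of prime order centralizes Z.

Otherwise some s-element g of $N_G(K)$ induces an automorphism of prime order s on Z, and $Z\langle g\rangle/\langle g^s\rangle$ is a forbidden section.

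**We may assume that 2 ∈ π.** Suppose that 2 ∉ π, and let Q be a Sylow 2-subgroup of $N_G(K)$. An automorphism of order 2 of a group of odd order inverts an element of prime order. So Q centralizes K by (∗). Since $N_G(K\times Q)\le N_G(K)$, the group K × Q is admissible for π ∪ {2}. Conjugacy of these larger groups implies conjugacy of their odd parts.

From now until the end of Section 6, assume that 2 ∈ π and that Theorem A is false for π. Let N be the least order of a counterexample. **Every group in which we consider an admissible subgroup is assumed to have order at most N.** This assumption passes to sections.

**Lemma 1.** *Let K be admissible in G.*

*(a) K is admissible in every subgroup containing it, and K contains every π-element of $N_G(K)$. For r ∈ π, the group $K_r$ is a Sylow r-subgroup of $C_G(K_{r'})$. Hence, if L ⊴ G, then $K_2\cap L$ is a Sylow 2-subgroup of $C_L(K_{2'})$.*

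*(b) If K ≤ Y ≤ G, then $N_G(Y)=Y(N_G(Y)\cap N_G(K))$, and $N_G(Y)/Y$ is a π′-group. The image of K in any quotient of G is admissible.*

*(c) An element of prime order in Z(K) is not conjugate in G to a different power of itself.*

*Proof.* (a) The first sentence is clear. An r-element of $C_G(K_{r'})$ that normalizes $K_r$ also normalizes K, so it lies in $K_r$. This gives the rest.

(b) If Y < G, its admissible subgroups are conjugate, and the Frattini argument applies. The case Y = G is trivial. For M ⊴ G we obtain $N_G(KM)=N_G(K)M$, which gives the last assertion.

(c) Apply (b) to the centralizer of the element, and use (∗). ∎

**Lemma 2.** *Let K be admissible in G. Let $L=L_1\times\dots\times L_k\trianglelefteq G$, where Z(L) = 1 and K permutes the $L_i$. Let $A_i\le \mathrm{Aut}(L_i)$ be the group induced by $N_K(L_i)$. Then $A_i$ is admissible in $A_iL_i$, and every prime dividing $|A_i\cap L_i|$ divides $|K\cap L|$.*

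*Proof.* We may assume that i = 1, that K is transitive on the factors, and that G = KL. Let $t_1=1,t_2,\dots,t_k$ be a right transversal of $N_K(L_1)$ in K. For $u\in L_1$ put $u^*=\prod_j u^{t_j}$. Put $R_1=A_1\cap L_1$ and $R=\prod_jR_1^{t_j}$. Then K normalizes R.

Let $u\in N_{L_1}(A_1)$. Since $[u,A_1]\le R_1$, the element $u^*$ normalizes R and satisfies $[u^*,K]\le R$. Thus it normalizes KR, and $u^*\in RN_G(K)$ by Lemma 1(b). So some element of $N_L(K)$ has its first coordinate in $R_1u$.

It follows that $J=N_G(K)\cap N_G(L_1)$ maps onto
$$A_1N_{L_1}(A_1)=N_{A_1L_1}(A_1).$$
The normal Hall π-subgroup $N_K(L_1)$ of J maps onto $A_1$. Hence $A_1$ is admissible.

If a prime r divides $|R_1|$, choose $u\in R_1\cap Z(A_1)$ of order r. Then $u^*$ has order r and centralizes K, so $u^*\in K\cap L$. ∎

**Lemma 3.** *Let G have order N, and let H and K be nonconjugate admissible subgroups of G. Then G is almost simple, and G = HS = KS, where S is its socle.*

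*Proof.* By minimality:

> (∗∗) No proper subgroup of G contains conjugates of both H and K.

Let L be a minimal normal subgroup. The images of H and K in G/L are admissible, hence conjugate. So G = HL = KL by (∗∗).

Suppose that L is an r-group. Then G is soluble, and $H_{r'}$ and $K_{r'}$ are Hall r′-subgroups. We may assume that they are equal. If r ∉ π, then H = K. If r ∈ π, then $H_r$ and $K_r$ are conjugate in $C_G(K_{r'})$ by Lemma 1(a). Both conclusions are contradictions.

Thus every minimal normal subgroup is nonabelian. Since G/L is nilpotent, $C_G(L)=1$. Write $L=L_1\times\dots\times L_k$ with simple factors, and suppose that k > 1.

Let $\Omega_i$ be the set of admissible subgroups of the group $A_iL_i$ induced by $N_G(L_i)$ on $L_i$. By Lemma 2 and minimality, $L_i$ is transitive on $\Omega_i$. We have $A_i\ne1$, because $|L_i|$ is even and 2 ∈ π. So the nilpotent group $A_i$ is not normal in $A_iL_i$, and $|\Omega_i|>1$.

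Now G acts transitively on $\prod_i\Omega_i$. The group K fixes the point $(A_1,\dots,A_k)$, and likewise H fixes a point. This contradicts (∗∗). ∎

## 3. Groups of Lie type

Let X be a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$, with root system Φ and Weyl group W. Let σ be a Steinberg endomorphism, and put
$$I=X^\sigma,\qquad S=O^{p'}(I).$$
We call S a *group of Lie type* even in the eight small cases where it is not simple. It has even order and trivial centre, and it is directly indecomposable. We use the Lang–Steinberg theorem and the following standard facts.

**(L1)** [GLS, §§1.15, 2.2, 2.5] The quotient I/S is an abelian p′-group, and $I=ST^\sigma$ for every σ-stable maximal torus T.

The bijective endomorphisms of X generate a group $\mathcal A=X\rtimes(\mathbb Z\times\Gamma)$, where $\Gamma\le \mathrm{Sym}_3$ is the group of algebraic graph automorphisms. Restriction gives $\mathrm{Aut}(S)=C_{\mathcal A}(\sigma)/\langle\sigma\rangle$. For A ≤ Aut(S), write $\tilde A$ for its full preimage. Then $\tilde A\cap X=A\cap I$.

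**(L2)** [GLS, §§2.1, 2.2, 2.6] Let P be a connected algebraic group with a Steinberg endomorphism σ. Put $U=R_u(P)$, M = P/U and
$$E=O^{p'}(M^\sigma)=O^{p'}(P^\sigma)/U^\sigma .$$
Then $Z(E)=E\cap Z(M)$ is a p′-group, and $M^\sigma=ET^\sigma$ for every σ-stable maximal torus T of M. The group E/Z(E) is a direct product of groups of Lie type, one for each σ-orbit of simple factors of M. We call these the *components* of P. Automorphisms of E permute them.

**(L3)** (Borel–Tits; [GLS, §3.1]) If a p-subgroup V ≤ S satisfies $V=O_p(N_S(V))$, then $V=R_u(P)^\sigma$ and $N_S(V)=P\cap S$ for a unique σ-stable parabolic subgroup P of X. For K ≤ Aut(S), this applies to every maximal K-invariant p-subgroup V, and then P is $\tilde K$-stable.

**(L4)** [SS, II.4] Let z be an element of prime order r in a maximal torus T. Then $C_X(z)^\circ$ is reductive, with root system $\{\alpha:\alpha(z)=1\}$. The group $C_X(z)/C_X(z)^\circ$ has exponent dividing r and embeds in the fundamental group of Φ.

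**(L5)** If γ is a non-inner algebraic automorphism of X of prime order, then $C_X(\gamma)^\circ$ is insoluble. This follows from the lists of centralizers of graph automorphisms [GLS, Tables 4.3.1 and 4.7.1, Proposition 4.9.2].

**In Sections 3–5, K is admissible in $G=KS\le\mathrm{Aut}(S)$.**

**Lemma 4.** *(a) If an odd prime r ≠ p divides |K ∩ I|, then Φ has type $A_n$ (n ≥ 2), $D_n$ (n ≥ 5 odd) or $E_6$.*

*(b) If K ∩ I is nontrivial and has order prime to 2p, then there is z ∈ Z(K) ∩ I of prime order such that $C_X(z)^\circ$ is not a torus.*

*Proof.* (a) Choose z ∈ Z(K) ∩ I of order r, and a σ-stable maximal torus T containing z. By Lang–Steinberg and (L1), $N_S(T)$ maps onto $W^\sigma$. If −1 ∈ W, then z is inverted in S, contrary to Lemma 1(c). So −1 ∉ W, which gives the listed types.

(b) Choose z ∈ Z(K) ∩ I of prime order r, **taking z ∈ S if K ∩ S ≠ 1**. Suppose that $T=C_X(z)^\circ$ is a torus. Then K lies in $Y=N_{\tilde G}(T)/\langle\sigma\rangle$.

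By (a), Φ is simply laced and Aut(Φ) = W × ⟨−1⟩. Hence $N_{\mathcal A}(T)/T=W\times\Delta$, where Δ consists of the maps $t\mapsto t^{\pm p^k}$ with k ∈ ℤ. Let σ have image (w, εq), where ε = ±1 and q is a power of p. Then $W^\sigma=C_W(w)$, so w is induced by an element of S. Since $z=(z^w)^{\varepsilon q}$, Lemma 1(c) gives
$$z^w=z,\qquad q\equiv\varepsilon\pmod r.$$

*Suppose that w = 1.* Then $Y/(T\cap G)=W\times\Delta_0$ with $\Delta_0$ abelian. The image $\bar K$ of K is admissible, so it contains the central subgroup $(\Delta_0)_2$. Also $\bar K\cap W$ is the image of K ∩ I and has odd order. Therefore the projection of $\bar K$ to W is an admissible subgroup of odd order.

Every element of a Weyl group is conjugate to its inverse, so this projection is trivial by Lemma 1(c). That is impossible, because |W| is even.

*Suppose that w ≠ 1.* By (L4), w has order r, and either Φ = $E_6$ with r = 3, or Φ = $A_n$ with r dividing n + 1. No root is trivial on z. So if $\alpha_1,\dots,\alpha_m$ is a base of a subsystem $A_m$, the m + 1 values
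$$1,\ \alpha_1(z),\ (\alpha_1+\alpha_2)(z),\ \dots,\ (\alpha_1+\dots+\alpha_m)(z)$$
are distinct r-th roots of unity. This excludes $E_6$. It also forces n + 1 = r, so w is an r-cycle.

Now $|T^\sigma|=(q^r-\varepsilon)/(q-\varepsilon)$ has r-part exactly r, and $|T^\sigma:T\cap S|=|I:S|=r$. Hence z ∉ S.

On the other hand, $N_S(T)/(T\cap S)\cong C_W(w)=\langle w\rangle$ has order r. It is central in Y/(T ∩ S), since $\tilde G$ centralizes σ. By Lemma 1 it lies in the image of K. Thus K ∩ S ≠ 1, contrary to the choice of z. ∎

## 4. Characteristic 2

**Proposition 5.** *If p = 2, then K normalizes a Sylow 2-subgroup of S.*

*Proof.* We use induction on |S|. First let E ≠ 1 be a K-invariant section of S of the form in (L2), with |E| < |S|. We claim that K normalizes a nontrivial 2-subgroup of E.

By Lemmas 1 and 2 and induction, a factor $L_1$ of E/Z(E) has an $N_K(L_1)$-invariant Sylow 2-subgroup. The product of its K-conjugates is K-invariant. The preimage of this product in E is nilpotent, and its Sylow 2-subgroup proves the claim.

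Let V be a maximal K-invariant 2-subgroup of S, and let P be as in (L3). If V ≠ 1, the claim and the maximality of V show that P has no components. Then P is a Borel subgroup and V is a Sylow 2-subgroup.

Suppose that V = 1. Then |K ∩ I| is odd. If K ∩ I ≠ 1, Lemma 4(b) and the claim give a contradiction. So K ∩ I = 1.

Since |S| is even, K ≠ 1. Choose z ∈ Z(K) of prime order r. The preimage of ⟨z⟩ in $\mathcal A$ is abelian, and there are two possibilities.

* It is ⟨τ⟩ with $\tau^r=\sigma$. Then τ is a Steinberg endomorphism, and the claim applies to $O^{2'}(X^\tau)\le C_S(z)$.
* It is ⟨σ⟩ × ⟨γ⟩, with γ non-inner of order r. Then $C=C_X(\gamma)^\circ$ is $\tilde K$-stable. A nontrivial σ-stable connected unipotent group has nontrivial σ-fixed points, so V = 1 forces C to be reductive. By (L5), the claim applies to $O^{2'}(C^\sigma)$.

Both contradict V = 1. ∎

## 5. Odd characteristic

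In this section p is odd and $D=K_{2'}$.

Let P be a $\tilde K$-stable subgroup of X that is either parabolic or connected reductive of maximal rank. Choose a σ-stable Borel subgroup B of P and a σ-stable maximal torus T ≤ B. All such pairs are $P^\sigma$-conjugate. So each $a\in\tilde K$ can be multiplied by an element of $P^\sigma$ to make it normalize T and B.

The resulting element acts on ℝΦ as a positive scalar times an isometry ι(a). The map ι is a homomorphism with finite image, which we denote by Σ(P). If ι(a) = 1, the adjusted element acts on T as $t\mapsto t^{p^k}$ for some k ∈ ℤ.

For parabolic P, the group Σ(P) = Σ(X) is the group that $\tilde K$ induces on the nodes of the Dynkin diagram. Call G **triality-free** if Σ(X) is a 2-group. This is automatic unless S is $\mathrm{P}\Omega_8^+(q)$ or ${}^3D_4(q)$.

**Proposition 6.** *Suppose that K ∩ S is a p′-group. Then |K ∩ S| is even. If G is triality-free, then K contains a Sylow 2-subgroup of S.*

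We prove this by induction on |S|, together with the following lemma.

**Lemma 7.** *Let P ≠ X be as above, and suppose that the Sylow p-subgroup of K ∩ S lies in $U=R_u(P)$. Let $L_i$ be the components of P, and let $A_i$ be the group induced on $L_i$ by $N_K(L_i)$.*

*(a) $A_i$ is admissible in $A_iL_i$. Every prime dividing $|A_i\cap L_i|$ divides |K ∩ S| and is different from p.*

*(b) If Σ(P) is a 2-group, then K contains a Sylow 2-subgroup of P ∩ S.*

*Proof of Lemma 7, assuming Proposition 6 for groups smaller than S.* Use the notation of (L2). Put $\bar Y=K(P\cap S)/U^\sigma$, and let $\bar K$ be the image of K.

(a) Apply Lemma 2 in $\bar Y/Z(E)$. There the image of K meets E/Z(E) in the image of $K\cap O^{p'}(P^\sigma)$, and this image is a p′-group by hypothesis.

(b) The group $\tilde K$ acts on the Dynkin diagram of M through the 2-group Σ(P). So D normalizes every $L_i$. Also $\tilde A_i$ is induced by the stabilizer in $\tilde K$ of a simple factor of M belonging to $L_i$. Hence $A_iL_i$ is triality-free.

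By (a) and induction, $A_i$ contains a Sylow 2-subgroup $Q_i$ of $L_i$. As $A_i$ is nilpotent, D centralizes $Q_i$.

The abelian groups Z(E) and $M^\sigma/E$ are, respectively, a subgroup and a quotient of $T^\sigma$, and $P^\sigma$ acts trivially on both. So ker ι acts on them by power maps. The power automorphisms of an abelian 2-group form a 2-group. Therefore D centralizes the Sylow 2-subgroups of both groups.

The preimage of $\prod Q_i$ in E is nilpotent, and its Sylow 2-subgroup Q is Sylow in E. The odd-order group D centralizes both Q ∩ Z(E) and Q/(Q ∩ Z(E)), so it centralizes Q.

By Lemma 1(a), $|E:E\cap\bar K|$ is odd. The same lemma, applied in $\bar Y/E$ to the image of P ∩ S, shows that $|\bar Y:\bar KE|$ is odd. Since $|U^\sigma|$ is odd, so is $|K(P\cap S):K|$. ∎

*Proof of Proposition 6.* Note that K ∩ I is a p′-group.

**Case 1: D ∩ I = 1.** The nilpotent group $\tilde D$ embeds in ℤ × Γ. Its torsion subgroup embeds in D, so has order 1 or 3. Thus
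$$\tilde D=\langle\tau\rangle\times\langle\gamma\rangle,$$
where τ is a Steinberg endomorphism and γ is either trivial or non-inner of order 3.

By (L5), $C=C_X(\gamma)^\circ$ is insoluble. So $O^{p'}(C^\tau)\le C_S(D)$ has even order by (L2). Lemma 1(a) shows that |K ∩ S| is even.

If G is triality-free, then γ = 1, $\sigma=\tau^m$ with m odd, and τ has order at most 2 on the diagram. The order formula then reads
$$|X^\tau|=q_0^{\,e}\prod_i(q_0^{d_i}-\varepsilon_i),\qquad \varepsilon_i=\pm1,$$
where $q_0$ is a power of p. One obtains $|X^\sigma|$ by replacing $q_0$ with $q_0^m$. Hence $|I:X^\tau|$ is odd. So D centralizes a Sylow 2-subgroup of S, and Lemma 1(a) finishes this case.

**Case 2: D ∩ I ≠ 1.** Now Φ is one of the types in Lemma 4(a).

We first show that |K ∩ I| is even. Otherwise Lemma 4(b) gives z such that $C_X(z)^\circ$ has a component $L_1$. By Lemma 7(a) and induction, $|A_1\cap L_1|$ is even. Then |K ∩ S| is even by Lemma 7(a), a contradiction.

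Let t be any involution in Z(K) ∩ I. Put $P=C_X(t)^\circ$, with root system Ψ. The group Σ(P) lies in the stabilizer in Aut(Φ) of a base of Ψ. This stabilizer is isomorphic to $N_{\mathrm{Aut}(\Phi)}(\Psi)/W(\Psi)$, and we check that it is a 2-group.

* **Type $A_n$.** Here $\Psi=A_{a-1}A_{b-1}$ with a + b = n + 1, and the quotient has order dividing 4.
* **Type $D_n$, n odd.** Here $\mathrm{Aut}(\Phi)=2^n\rtimes\mathrm{Sym}_n$. Up to this group, Ψ is the standard subsystem $A_{n-1}$, or $D_aD_b$ with a + b = n and a ≠ b. The groups $N_{\mathrm{Aut}(\Phi)}(\Psi)$ and W(Ψ) have the same image in $\mathrm{Sym}_n$.
* **Type $E_6$.** Here Ψ is $A_1A_5$ or $D_5$. Its diagram has two symmetries, and its orthogonal complement has dimension at most 1.

By Lemma 7(b), K contains a Sylow 2-subgroup of P ∩ S.

The fundamental group of Φ is cyclic, so $|C_S(t):P\cap S|\le2$ by (L4). Thus $C_S(t)/(P\cap S)$ is central in $KC_S(t)/(P\cap S)$, and it lies in the image of K. Hence

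> $K_2$ is a Sylow 2-subgroup of $KC_S(t)$, for every involution t ∈ Z(K) ∩ I.

Fix such a t. Choose a Sylow 2-subgroup Q of G containing $K_2$, and an involution $t_0\in Z(Q)\cap S$. Then $\langle K_2,t_0\rangle$ is a 2-subgroup of $KC_S(t)$. So $t_0\in K_2$, and therefore $t_0\in Z(K)$. Apply the displayed statement to $t_0$. Since $|S:C_S(t_0)|$ is odd, K contains a Sylow 2-subgroup of S. ∎

**Proposition 8.** *Suppose that S is simple and p divides |K ∩ S|. Then S is ${}^2G_2(q)$ or $\mathrm{PSp}_{2m}(q)$ with m ≥ 1, where q is an odd power of 3. Moreover |G : S| is odd.*

*Proof.* The conclusion holds for ${}^2G_2(q)$, so exclude these groups. Choose z ∈ Z(K) ∩ S of order p. Every element of $\mathrm{P}\Omega_8^+(q)$ and of ${}^3D_4(q)$ is conjugate to its inverse ([TZ, Theorem 1.2]; see also [VG]). Lemma 1(c) excludes these groups, so G is triality-free.

By (L3), $K_p\cap S\le R_u(P)$ for some proper $\tilde K$-stable parabolic subgroup P. By Lemma 7(b), K contains a Sylow 2-subgroup of P ∩ S. We may therefore choose T ≤ B ≤ P so that K contains the Sylow 2-subgroup $Q_0$ of T ∩ S.

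Write $z\in R_u(B)$ as a product of root elements in a fixed order. This expression is unique and $Q_0$ centralizes z. So every root α that occurs in it is trivial on $Q_0$.

Suppose that α is not a long root in type $C_m$, where $C_1=A_1$ and $C_2=B_2$. Then $a=\langle\alpha,\beta^\vee\rangle$ is odd for some simple root β.

* If σ fixes the node β, then $\beta^\vee(-1)\in Q_0$, and α takes the value −1 on this element.
* Otherwise Φ is simply laced, S is a twisted group with base field $\mathbb F_q$, and σ interchanges β with a node β′. Take $\lambda\in\mathbb F_{q^2}^\times$ of order $(q^2-1)_2$. Then $h=\beta^\vee(\lambda)\beta'^\vee(\lambda^q)$ lies in $Q_0$, and $\alpha(h)=\lambda^{a+qb}$ with a = ±1 and |b| ≤ 2. The exponent is either odd or equal to ±(q ± 1). So α(h) ≠ 1.

Both cases are impossible. Hence $S=\mathrm{PSp}_{2m}(q)$, and z lies in the product of the positive long root groups, which commute with one another.

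For $\mu\in\mathbb F_p^\times\setminus\{1\}$, let $h\in T^\sigma$ take the value μ on the long simple root and the value 1 on the other simple roots. Then h takes the value μ on every positive long root. So h conjugates z to a different power of z, and h ∉ G.

However, h ∈ S if μ is a square in $\mathbb F_q$. It follows that $q=3^f$ with f odd. Since |I : S| = 2, it also follows that G ∩ I = S. Thus |G : S| divides f. ∎

## 6. Proof of Theorem A

Let G = HS = KS be as in Lemma 3. We go through the finite simple groups S and contradict (∗∗) in each case.

**Alternating groups, sporadic groups and the Tits group.** Here Out(S) is a 2-group, and every element z ∈ S of odd prime order r is conjugate in S to a different power of itself. For the sporadic groups and the Tits group, see [Atlas]. In an alternating group, z is conjugate to $z^4$ if r ≥ 5. If r = 3, then z commutes with an odd permutation, so it is conjugate to $z^{-1}$.

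By Lemma 1(c), H and K are 2-groups. By Lemma 1(a) they are Sylow 2-subgroups, hence conjugate.

**Lie type, p = 2.** By Proposition 5, both H and K normalize Sylow 2-subgroups of S. This contradicts (∗∗).

**Lie type, p odd, and H ∩ S and K ∩ S both p′-groups.** If G is triality-free, Proposition 6 shows that $H_2\cap S$ and $K_2\cap S$ are Sylow 2-subgroups of S. They are normalized by H and K respectively, which contradicts (∗∗).

Otherwise S is ${}^3D_4(q)$, or S is $\mathrm{P}\Omega_8^+(q)$ and G induces a diagram symmetry of order 3. By Proposition 6, both Z(H) ∩ S and Z(K) ∩ S contain involutions. Their S-classes are G-invariant, since G = HS = KS.

By [GLS, Table 4.5.1], ${}^3D_4(q)$ has one class of involutions. The group $\mathrm{P}\Omega_8^+(q)$ has four classes, three of which correspond to the end nodes and are permuted cyclically by triality. In both cases there is only one G-invariant class. So H and K lie in conjugate involution centralizers, contrary to (∗∗).

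**Lie type, p odd, and p dividing |K ∩ S|.** By symmetry this is the last case. Proposition 8 applies, and 3 ∈ π. We need the following fact.

> (†) Let q be an odd power of 3. Let L be $\mathrm{PSp}_{2k}(q)$ with k ≥ 1, or ${}^2G_2(q)$ with q > 3. If A is admissible in AL ≤ Aut(L) and |AL : L| is odd, then 3 divides |A ∩ L|.

Suppose not. By Proposition 6, $Q=A_2$ is a Sylow 2-subgroup of L. Lemma 1(b), applied to $QC_{AL}(Q)\ge A$, shows that every 3-element normalizing Q centralizes Q.

This is false in ${}^2G_2(q)$, where $|N_L(Q):C_L(Q)|=21$. In the symplectic case q ≡ 3 (mod 8), so $\mathrm{Sp}_{2k}(q)$ has a Sylow 2-subgroup $Q_8\wr R$, with R a Sylow 2-subgroup of $\mathrm{Sym}_k$. A diagonally embedded element of order 3 of $\mathrm{SL}_2(3)$ normalizes this subgroup and does not centralize it modulo ±1. This proves (†).

By (†), 3 also divides |H ∩ S|. Let F be either H or K. By (L3), there is a proper $\tilde F$-stable parabolic subgroup P with $F_3\cap S\le R_u(P)$ and F ∩ S ≤ P. If S is a Ree group, then P is a Borel subgroup for both choices of F, contrary to (∗∗).

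Let $S=\mathrm{PSp}_{2m}(q)$. Then P ∩ S is the stabilizer of a flag of totally isotropic subspaces. Let $V_0$ be the largest member of the flag.

Suppose that dim $V_0$ < m. Then P has the F-invariant component $L=\mathrm{PSp}(V_0^\perp/V_0)$, on which P ∩ S induces only inner automorphisms. Let A be the group induced on L by F. Since |F : F ∩ S| is odd, so is |AL : L|. By Lemma 7(a), A is admissible in AL and A ∩ L is a 3′-group. This contradicts (†).

So dim $V_0$ = m. Thus each of H and K normalizes the stabilizer in S of a maximal totally isotropic subspace. These stabilizers are conjugate, which contradicts (∗∗). Theorem A is proved. ∎

## 7. Proofs of Corollary C and Theorem B

Let K be a π-Carter subgroup of G. It is a normal Hall π-subgroup of $N_G(K)$, so every π-section of $N_G(K)$ is nilpotent. Hence, if K is not admissible, there are primes r and s such that
$$r\mid |K|,\qquad s\mid r-1,\qquad s\mid |N_G(K):K|. \tag{‡}$$

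*Proof of Corollary C.* Let π be the set of prime divisors of |H||K|. Then H and K are π-Carter subgroups, and the hypotheses exclude (‡) for both. Apply Theorem A. ∎

*Proof of Theorem B.*

**(1) ⇒ (2).** If |π| ≤ 1, use Sylow's theorem. If π is closed, (‡) is impossible, so Theorem A applies.

**(2) ⇒ (3)** is clear.

**(2) ⇒ (4).** For M ⊴ G, conjugacy in KM gives $N_G(KM)=N_G(K)M$. So KM/M is a π-Carter subgroup of G/M.

**(4) ⇒ (2).** Suppose that H and K are nonconjugate π-Carter subgroups of G, and choose r ∈ π. Consider the subgroup H × K × ⋯ × K of the base group of $G\wr C_r$. Its normalizer lies in the base group, because H and K are not conjugate. So it is a π-Carter subgroup. Its image in $C_r$ is trivial, and is not a π-Carter subgroup.

**(3) ⇒ (1).** Suppose that |π| ≥ 2 and π is not closed. We construct π-Carter subgroups of different orders, choosing a prime ℓ by Dirichlet's theorem.

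*Suppose that 2 ∉ π.* Take distinct r, r′ ∈ π, and take ℓ ≡ 1 (mod r) with ℓ ≡ −1 (mod r′). The group $\mathrm{PGL}_2(\ell)$ has cyclic maximal tori of orders ℓ − 1 and ℓ + 1. Any subgroup of order greater than 2 in such a torus T has normalizer of order 2|T|. So the π-parts of the two tori are π-Carter subgroups. They are nontrivial and have coprime orders.

*Suppose that 2 ∈ π.* Take r ∈ π and a prime s ∉ π dividing r − 1. Then s is odd. Let ℓ be an odd prime of multiplicative order s modulo r, and put $G=\mathrm{GL}_s(\ell)$.

Let K be the π-part of a Singer cycle T, which has order $\ell^s-1$. An element of order r in K acts irreducibly, so $N_G(K)=T\rtimes C_s$. Thus K is a π-Carter subgroup, and $|K|_2=(\ell-1)_2<|G|_2$.

By Carter and Fong [CF], a Sylow 2-subgroup Q of G satisfies $N_G(Q)=Q\times A$, with A abelian of odd order. So the product of Q and the π-part of A is also a π-Carter subgroup. Its order differs from |K|. ∎
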